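\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp colorful Helly counts via induced matchings and tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pohoata, Yang and Zhang proved that the colorful Helly number of a set system is at most $1+\tau'$, where $\tau'$ is the largest size of a comatching with intersection. We weaken the hypothesis of this theorem and strengthen its conclusion. We replace $\tau'$ by a parameter $\rho$ that is at most $\tau'$, is at most the Leray number of the nerve, and can equal $2$ when both of these are infinite. For systems with $\rho\leq d$ we then determine the exact maximum number of intersecting subfamilies with a prescribed number of sets of each color, given the size and depth of each color class. In particular, the fractional and colorful fractional Helly theorems hold with the optimal constant $1-(1-\alpha)^{1/(d+1)}$ whenever $\tau'\leq d$. We also construct systems with comatching number $2$ and arbitrarily large Leray number, which answers a question of the same authors.
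\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem says that a finite family of convex sets in $\R^d$ with no common point has at most $d+1$ members which already have no common point. Lov\'asz (see \cite{Ba82}) found a colorful extension: given $d+1$ such families, one can pick one set from each so that the chosen sets have no common point. We refer to \cite{BK} for a survey of the many descendants of these two results.

This paper concerns the abstract form of Lov\'asz's theorem. Let $X$ be a nonempty set and $\sF$ a collection of subsets of $X$. Subfamilies of $\sF$ are indexed, so they may contain repeated sets, which are counted with multiplicity. A \emph{transversal} of subfamilies $\sF_1,\ldots,\sF_k$ is an element of $\sF_1\times\cdots\times\sF_k$. The \emph{colorful Helly number} $\eta(X,\sF)$ is the least $k\geq1$ such that any $k$ finite subfamilies, each with empty intersection, have a transversal with empty intersection.

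A \emph{comatching} of size $k$ consists of sets $F_1,\ldots,F_k\in\sF$ and points $x_1,\ldots,x_k\in X$ with
\[
x_i\in F_j\quad\text{if and only if}\quad i\neq j.
\]
This is an induced matching in the bipartite complement of the incidence graph. It is a \emph{comatching with intersection} if also $F_1\cap\cdots\cap F_k\neq\emptyset$. Write $\tau(X,\sF)$ and $\tau'(X,\sF)$ for the suprema of the sizes of these two kinds of configurations. The main theorem of Pohoata, Yang and Zhang \cite{PYZ} is the inequality
\begin{equation}\label{eq:PYZ}
\eta(X,\sF)\leq 1+\tau'(X,\sF),
\end{equation}
which they applied to spheres, hypersurfaces and Hamming balls. Cho, Holmsen, Jung and Liu \cite{CHJL} have since identified $\tau'$ with the breadth of the system, and used this to sharpen a strong colorful Helly statement, in which one keeps track of the intersections themselves.

These results produce a single transversal. For convex sets one can count. Kalai \cite{Kalai} and Eckhoff \cite{Eckhoff} found the maximum number of intersecting $k$-tuples in a family of given size and depth (the \emph{depth} is the largest number of members with a common point). Bulavka, Goodarzi and Tancer \cite{BGT} proved a colorful analogue for $d$-collapsible complexes, settling a conjecture of Kim \cite{Kim}, and Chakraborti, Cho, Kim and Kim \cite{CCKK} gave a short proof of that conjecture through weak saturation. Recently McGinnis \cite{McG} proved the optimal colorful fractional Helly theorem for $d$-Leray complexes.

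The hypotheses of all these counting theorems bound the \emph{Leray number} $\lambda(X,\sF)$. This is the least $d\geq0$ such that the nerve $N$ of every finite subfamily has $\tH_i(N;\R)=0$ for all $i\geq d$. (The faces of the nerve are the subfamilies with a common point. Repeating a set does not change its homotopy type.) It was noted in \cite{PYZ} that collapsibility would give the optimal fractional Helly theorem for systems of bounded comatching number, and it was shown there that $\tau\leq d$ does not imply $\lambda\leq d$. Our first result is that the count holds nonetheless.

\begin{theorem}\label{thm:count}
Suppose that $\tau'(X,\sF)\leq d$. Let $\sF_1,\ldots,\sF_{d+1}$ be finite subfamilies such that every point of $X$ lies outside at least $m_i\geq1$ members of $\sF_i$, for each $i$. Then at least $m_1m_2\cdots m_{d+1}$ transversals have empty intersection.
\end{theorem}

Inequality \eqref{eq:PYZ} is the case $m_1=\cdots=m_{d+1}=1$. The theorem is not a formal consequence of \eqref{eq:PYZ}: we will see in Section 2 that its conclusion can fail in a system with $\eta\leq d+1$.

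The proof suggests a smaller parameter than $\tau'$. Let $\sF_1,\ldots,\sF_k$ be finite subfamilies, where $k\geq1$, and let $T\colon\sF_1\times\cdots\times\sF_k\to\R$ be a function, which we think of as a tensor. An \emph{$i$-fiber} of $T$ is a function on $\sF_i$ obtained by fixing all the other arguments. Let $U_i(T)$ be the linear span of the $i$-fibers.

\begin{definition}\label{def:rho}
A nonzero tensor $T$ is an \emph{obstruction of order $k$} if
\begin{itemize}
\item[(a)] $T$ vanishes on every transversal with empty intersection, and
\item[(b)] for every $i$ and every nonzero $u\in U_i(T)$, the members $F$ of $\sF_i$ with $u(F)\neq0$ have no common point.
\end{itemize}
Let $\rho(X,\sF)$ be the supremum of the orders of obstructions, or $0$ if there are none.
\end{definition}

The constant tensor $1$ is an obstruction exactly when $\sF_1,\ldots,\sF_k$ violate the colorful Helly property, so $\rho$ is a linear relaxation of $\eta-1$.

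To bound $\rho$ it suffices to look at special comatchings. Call a linear order $\prec$ on $X$ \emph{admissible} if every nonempty set $F_1\cap\cdots\cap F_k$, with $k\geq1$ and $F_i\in\sF$, has a least point. Any well-ordering is admissible. A comatching with intersection is \emph{ordered} if all of $x_1,\ldots,x_k$ precede the least point of $F_1\cap\cdots\cap F_k$. Let $\tau_\prec(X,\sF)$ be the supremum of the sizes of ordered comatchings. This is essentially the combinatorial dimension from generalized linear programming \cite{Amenta}, and the use of least points goes back to Lov\'asz's argument. Clearly $\tau_\prec\leq\tau'$.

\begin{theorem}\label{thm:rho}
For every set system $(X,\sF)$ and every admissible order $\prec$,
\[
\eta\ \leq\ 1+\rho\ \leq\ 1+\min\{\tau_\prec,\lambda\}\ \leq\ 1+\min\{\tau',\lambda\}.
\]
\end{theorem}

This contains both \eqref{eq:PYZ} and the bound $\eta\leq1+\lambda$ of Kalai and Meshulam \cite{KM05}. Our main result is that a bound on $\rho$ gives an exact count, for any number of colors and any number of sets of each color. We use the convention $\binom{-1}{0}=1$.

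\begin{theorem}\label{thm:main}
Suppose that $\rho(X,\sF)\leq d$. For $i\in[c]$, let $1\leq k_i\leq r_i\leq n_i$, put $m_i=n_i-r_i$, and let $\sF_i$ be a subfamily with $n_i$ members such that no point lies in more than $r_i$ of them. Then the number of ways to select $k_i$ members of $\sF_i$ for every $i$, so that all the selected sets have a common point, is at most
\begin{equation}\label{eq:B}
B=\sum_{\substack{0\leq j_i\leq k_i\\ j_1+\cdots+j_c\leq d}}\ \prod_{i=1}^c\binom{m_i+j_i-1}{j_i}\binom{r_i-j_i}{k_i-j_i}.
\end{equation}
For every choice of the parameters, equality holds in some system with $\rho\leq d$.
\end{theorem}

In particular, the bound holds whenever $\tau'\leq d$. For $c=d+1$ and $k_i=1$ it reads $B=\prod n_i-\prod m_i$, as in Theorem~\ref{thm:count}. For $c=1$ it is the Kalai--Eckhoff bound. It also sharpens the bound of \cite{BGT} for $d$-collapsible complexes, which has the factors $\binom{m_i}{j_i}\binom{r_i}{k_i-j_i}$ in place of ours. For instance, if $d=2$ and $(k_1,k_2)=(2,1)$, we obtain $\binom{m_1+1}{2}m_2$ selections with no common point instead of $\binom{m_1}{2}m_2$.

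The fractional Helly theorem in \cite{PYZ} was deduced from a theorem of Matou\v sek \cite{Mat}, with an unspecified constant. We obtain the optimal one, in the colorful form as well.

\begin{corollary}\label{cor:frac}
Let $d\geq1$, and suppose that $\tau'(X,\sF)\leq d$, or more generally that $\rho(X,\sF)\leq d$. Let $\alpha\in(0,1]$ and $\beta=1-(1-\alpha)^{1/(d+1)}$.
\begin{itemize}
\item[(i)] If a subfamily with $n\geq d+1$ members has at least $\alpha\binom{n}{d+1}$ intersecting $(d+1)$-tuples, then at least $\beta n$ of its members have a common point.
\item[(ii)] If at least an $\alpha$-fraction of the transversals of nonempty finite subfamilies $\sF_1,\ldots,\sF_{d+1}$ are intersecting, then for some $i$ at least $\beta|\sF_i|$ members of $\sF_i$ have a common point.
\end{itemize}
In both statements $\beta$ is best possible, even for systems with $\tau'\leq d$.
\end{corollary}

When $\lambda\leq d$, part (ii) is McGinnis's theorem \cite{McG}, and we claim no priority for the Leray case of our results. The comatching case, however, cannot be reduced to it, even with a loss in $d$. Pohoata, Yang and Zhang asked whether $\tau\leq2$ implies an absolute bound on the Leray number. The answer is no.

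\begin{theorem}\label{thm:leray}
For every $k\geq0$ there is a finite set system with $\tau\leq2$ whose nerve has nonzero reduced homology in dimension $k$. Moreover, there is a set system with $\tau'=\lambda=\infty$ and $\eta=1+\rho=3$.
\end{theorem}

We prove Theorem~\ref{thm:count} in Section 2. Theorems~\ref{thm:rho} and~\ref{thm:main} and Corollary~\ref{cor:frac} are proved in Section 3, and Theorem~\ref{thm:leray} in Section 4.

\section{Warm up: Counting transversals}

We begin with a direct proof of Theorem~\ref{thm:count}. It combines the minimal intersection argument of \cite{PYZ} with the polynomial argument used for line percolation by Balister, Bollob\'as, Lee and Narayanan \cite{BBLN}. For collapsible complexes, the link between such percolation processes and fractional Helly theorems was found in \cite{CCKK}.

Throughout the paper we use the standard \emph{grid fact}: a polynomial that vanishes on a finite grid $A_1\times\cdots\times A_k$, and has degree less than $|A_i|$ in the $i$th variable for every $i$, is zero. An intersection of no sets is understood to be $X$.

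\subsection{A strong form} We prove slightly more, in the spirit of the strong colorful statements of \cite{CHJL}.

\begin{proposition}\label{prop:strong}
Suppose that $\tau'(X,\sF)\leq d$. Let $\sF_1,\ldots,\sF_{d+1}$ be finite subfamilies and let $1\leq m_i\leq|\sF_i|$. Call a transversal \emph{deep} if, for some $i$, its intersection is contained in all but at most $m_i-1$ members of $\sF_i$. Then at least $m_1\cdots m_{d+1}$ transversals are deep.
\end{proposition}

\begin{proof}
Label the members of each $\sF_i$ by distinct reals, so that the transversals form a grid. If fewer than $m_1\cdots m_{d+1}$ are deep, then some nonzero polynomial $P$, of degree less than $m_i$ in the $i$th variable, vanishes on all the deep ones. By the grid fact, $P$ is nonzero at some transversal. Among these transversals choose $(F_1,\ldots,F_{d+1})$ whose intersection $I$ is minimal under inclusion. It is not deep, so $I\neq\emptyset$.

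There is an $i$ with $\bigcap_{j\neq i}F_j=I$. Otherwise we could pick $x_i\in\bigcap_{j\neq i}F_j\setminus F_i$ for every $i$ and obtain a comatching with intersection of size $d+1$. Fix all the arguments of $P$ except the $i$th. The result is a nonzero polynomial of degree less than $m_i$, so it is nonzero at all but at most $m_i-1$ members $G$ of $\sF_i$. For each such $G$, replacing $F_i$ by $G$ gives a transversal with intersection $G\cap I$ at which $P\neq0$. Minimality gives $I\subset G$. Hence $(F_1,\ldots,F_{d+1})$ is deep, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A point in the intersection of a deep transversal would lie outside at most $m_i-1$ members of some $\sF_i$. So every deep transversal has empty intersection.
\end{proof}

\subsection{The colorful Helly property does not suffice}
Let $X=\mathbb{Z}/20\mathbb{Z}$, and let $\sF$ consist of the $20$ arcs of five consecutive points. We check that $\eta\leq2$. Suppose that $\sF_1$ and $\sF_2$ each have empty intersection, but all their transversals intersect. The arcs of $\sF_1$ all meet a fixed arc, so they lie within $13$ consecutive points. By Helly's theorem for intervals, two of them, $A$ and $A'$, are disjoint. Likewise $\sF_2$ contains disjoint arcs $C$ and $C'$. Since $A$ meets $C$, these four arcs do not cover $X$, and we may view them as intervals on a line with $A$ to the left of $A'$. Then $C$ and $C'$ both contain the last point of $A$, a contradiction.

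Now take $\sF_1=\sF_2=\sF$. Every point lies outside $15$ arcs, but only $20\cdot11=220<15^2$ transversals have empty intersection.

\section{Proof of Theorem~\ref{thm:rho}, Theorem~\ref{thm:main} and Corollary~\ref{cor:frac}}

\subsection{Proof of Theorem~\ref{thm:rho}}
If $k$ subfamilies violate the colorful Helly property, the constant tensor shows that $k\leq\rho$. Hence $\eta\leq1+\rho$. It remains to show that an obstruction $T$ on $\sF_1\times\cdots\times\sF_k$ satisfies $k\leq\tau_\prec$ and $k\leq\lambda$.

\smallskip
\noindent\textbf{The comatching bound.}
By (a), the intersection of every transversal in the support of $T$ has a least point. Choose $(F_1,\ldots,F_k)$ in the support so that this least point $x$ is as large as possible.

Suppose that, for some $i$, no point of $\bigcap_{j\neq i}F_j$ precedes $x$. Let $u\neq0$ be the $i$-fiber through $(F_1,\ldots,F_k)$. If $u(G)\neq0$, then the least point of $G\cap\bigcap_{j\neq i}F_j$ does not precede $x$, so it equals $x$ by maximality. Thus $x\in G$ whenever $u(G)\neq0$, contrary to (b).

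Hence for every $i$ there is a point $x_i\prec x$ in $\bigcap_{j\neq i}F_j$. As $x$ is the least point of the whole intersection, $x_i\notin F_i$. This is an ordered comatching of size $k$, so $k\leq\tau_\prec$.

\smallskip
\noindent\textbf{The Leray bound.}
Let $K$ be a simplicial complex on a finite set $V$, let $R=\R[z_v:v\in V]$, and let $I_K$ be the ideal generated by the monomials $\prod_{v\in S}z_v$ with $S\notin K$. We use two standard facts about Castelnuovo--Mumford regularity.
\begin{itemize}
\item If every induced subcomplex of $K$ has $\tH_i=0$ for all $i\geq d$, then $\reg(R/I_K)\leq d$. This follows from Hochster's formula; see \cite{KM06}.
\item If $M$ is a finitely generated graded $R$-module, and multiplication by a linear form $\ell$ has a kernel of finite length on $M$, then $\reg(M/\ell M)\leq\reg M$. If $M$ has finite length, then it vanishes in all degrees above $\reg M$. See \cite[Chapter 4]{Eis}.
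\end{itemize}
The next lemma is a form of the known bound on reduction numbers by regularity (see Trung \cite{Trung}). We include the proof because our linear forms are not generic.

\begin{lemma}\label{lem:red}
Let $A$ be a graded quotient of $R$ with $\reg A\leq d$, and let $L$ be a space of linear forms such that $A/LA$ has finite length. Then $A/LA$ vanishes in all degrees above $d$.
\end{lemma}

\begin{proof}
We use induction on the Krull dimension of $A$. If it is zero, then $A$ itself vanishes above degree $d$. Otherwise, consider the finitely many associated primes of $A$ other than the homogeneous maximal ideal. None of them contains $L$, since $A/LA$ has finite length. As $\R$ is infinite, some $\ell\in L$ avoids them all. Multiplication by $\ell$ then has a kernel of finite length, so $\reg(A/\ell A)\leq d$. Also $A/\ell A$ has smaller dimension, and we apply the induction hypothesis to it.
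\end{proof}

Assume that $\lambda<\infty$. Let $V=\sF_1\sqcup\cdots\sqcup\sF_k$, let $K$ be its nerve, and put $A=R/I_K$, so that $\reg A\leq\lambda$. Let $L$ be spanned by the forms
\[
\ell_w=\sum_{F\in\sF_i}w(F)z_F,\qquad i\in[k],\quad w\in U_i(T)^\perp.
\]
Suppose that $z\in\mathbb{C}^V$ is a common zero of $I_K$ and $L$. Its support is a face of $K$, and the real and imaginary parts of its restriction to $\sF_i$ lie in $U_i(T)$. By (b), $z=0$. So $A/LA$ has finite length, by the Nullstellensatz.

Define a linear functional $\varphi$ on the forms of degree $k$ by setting $\varphi(z_{F_1}\cdots z_{F_k})=T(F_1,\ldots,F_k)$ for every transversal, and $\varphi=0$ on all other monomials. By (a), $\varphi$ vanishes on the degree $k$ part of $I_K$. Let $w\in U_i(T)^\perp$ and let $\mu$ be a monomial of degree $k-1$. If $\mu$ has one variable from each $\sF_j$ with $j\neq i$, then $\varphi(\ell_w\mu)$ is the inner product of $w$ with an $i$-fiber, which is zero. For any other $\mu$, every term of $\varphi(\ell_w\mu)$ is zero. Thus $\varphi$ induces a nonzero functional on the degree $k$ part of $A/LA$, and Lemma~\ref{lem:red} gives $k\leq\lambda$. \qed

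\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}
Write $\sF_i=(F_{i,a})_{a\in[n_i]}$. A \emph{selection} is a tuple $(S_1,\ldots,S_c)$ with $S_i\subset[n_i]$ and $|S_i|=k_i$. It is \emph{intersecting} if the sets $F_{i,a}$ with $i\in[c]$ and $a\in S_i$ have a common point.

Introduce $k_i$ variables of color $i$, for each $i$. Consider the real polynomials that are symmetric in the variables of each color and have degree at most $n_i-k_i$ in each variable of color $i$. The orbit sums of monomials form a basis of this space. They correspond to choosing a multiset of $k_i$ exponents for each color, so there are $\prod_i\binom{n_i}{k_i}$ of them. This is also the number of selections.

Call a variable of color $i$ \emph{low} in a monomial if its exponent, possibly zero, is less than $m_i$. Of the allowed exponents, $m_i$ are low and $r_i-k_i+1$ are not. Hence the number of orbits with exactly $j_i$ low variables of color $i$, for each $i$, is
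\begin{equation}\label{eq:orbits}
\prod_{i=1}^c\binom{m_i+j_i-1}{j_i}\binom{r_i-j_i}{k_i-j_i}.
\end{equation}
So the orbit sums with at least $d+1$ low variables span a space $\mathcal P$ of dimension $\prod_i\binom{n_i}{k_i}-B$.

We evaluate a polynomial of $\mathcal P$ at a selection by substituting the elements of $S_i$, in any order, for the variables of color $i$. Suppose that more than $B$ selections are intersecting. Then fewer than $\dim\mathcal P$ are not, so some nonzero $P\in\mathcal P$ vanishes at every selection that is not intersecting.

\smallskip
\textit{Claim.} Substitute values for some of the variables, using elements of $[n_i]$ for color $i$, with repetitions allowed. If the corresponding sets $F_{i,a}$ have no common point, then $P$ becomes the zero polynomial in the remaining variables.

\smallskip
\textit{Proof of Claim.} We may assume that the values of each color are distinct, because the repeated values can be substituted afterwards. Let $A_i$ be the set of values of color $i$, and let $s_i=|A_i|$. Multiply the specialized polynomial by the product of the differences $z-z'$ over all pairs of remaining variables of the same color. In a remaining variable of color $i$, the result has degree at most
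\[
(n_i-k_i)+(k_i-s_i-1)<n_i-s_i.
\]
It vanishes whenever the remaining variables of color $i$ take values in $[n_i]\setminus A_i$, for all $i$. Indeed, either two variables of the same color agree, or we are evaluating $P$ at a selection that is not intersecting. By the grid fact the product is zero, and the claim follows.

\smallskip
Now choose a monomial of $P$ whose set $Z$ of low variables is minimal under inclusion. Then $|Z|\geq d+1$. Let $\mu$ be the part of this monomial in the variables outside $Z$. View $P$ as a polynomial in those variables, and let $Q\neq0$ be the coefficient of $\mu$, a polynomial in the variables of $Z$. For every monomial $\nu$ of $Q$, the monomial $\nu\mu$ occurs in $P$ and all its low variables lie in $Z$. By minimality, every variable of $Z$ is low in it. Thus $Q$ has degree less than $m_i$ in each variable of $Z$ of color $i$.

Take one copy of $\sF_i$ for each variable of $Z$ of color $i$. Evaluating $Q$ at the indices of the sets defines a tensor $T$ of order $|Z|$ on these subfamilies. It is nonzero by the grid fact, and it satisfies (a) by the claim. In a direction of color $i$, every linear combination of fibers is the evaluation on $[n_i]$ of a polynomial of degree less than $m_i$. If it is nonzero, its support has at least $n_i-m_i+1=r_i+1$ members, and these have no common point. So (b) holds as well. We have found an obstruction of order at least $d+1$, contradicting $\rho\leq d$. \qed

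\subsection{Examples showing sharpness}\label{sec:sharp}
We now prove the last sentence of Theorem~\ref{thm:main}. The construction uses the usual lexicographic shelling of a skeleton of a simplex.

For an $r_i$-subset $A$ of $[n_i]$, let $A^*=A\setminus[t]$, where $t\geq0$ is largest with $[t]\subset A$. For $S\subset[n_i]$ with $|S|\leq r_i$, let $\overline S$ be obtained by adding to $S$ the $r_i-|S|$ smallest elements of $[n_i]\setminus S$. Then
\begin{equation}\label{eq:interval}
\overline S=A\quad\text{if and only if}\quad A^*\subset S\subset A.
\end{equation}
Among the $r_i$-sets $A$ containing $S$, the set $\overline S$ is the unique one with the smallest sum. It also minimizes $|A^*|$, because $[t]\subset A$ implies $|[t]\setminus S|\leq r_i-|S|$, and hence $[t]\subset\overline S$.

Let
\[
X=\Big\{(A_1,\ldots,A_c): A_i\subset[n_i],\ |A_i|=r_i,\ \sum_i|A_i^*|\leq d\Big\},
\]
and let $F_{i,a}$ be the set of points of $X$ with $a\in A_i$. Every point lies in exactly $r_i$ members of $\sF_i=(F_{i,a})_{a\in[n_i]}$. Order $X$ by the total sum of the elements of $A_1,\ldots,A_c$, breaking ties arbitrarily.

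By the preceding remarks, the sets indexed by a tuple $(S_1,\ldots,S_c)$ with $|S_i|\leq r_i$ have a common point if and only if $(\overline{S_1},\ldots,\overline{S_c})\in X$. In that case this is their least common point. By \eqref{eq:interval}, it is also the least common point of at most $d$ of these sets, namely those indexed by the sets $(\overline{S_i})^*$. In an ordered comatching, on the other hand, omitting any set lowers the least common point. Hence $\rho\leq\tau_\prec\leq d$.

For $j\geq1$, a set $A$ with $|A^*|=j$ consists of $[r_i-j]$ and $j$ elements of $\{r_i-j+2,\ldots,n_i\}$. So there are $\binom{m_i+j-1}{j}$ such sets, and this is true for $j=0$ as well. By \eqref{eq:interval}, each of them equals $\overline S$ for exactly $\binom{r_i-j}{k_i-j}$ sets $S$ of size $k_i$. Therefore exactly $B$ selections are intersecting. This completes the proof of Theorem~\ref{thm:main}. \qed

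\smallskip
There is also a classical example \cite{Kalai,BGT} with $\tau'\leq d$. Let $X=\R^d$, and let $\sF$ consist of all hyperplanes together with $\R^d$ itself. The partial intersections of a comatching with intersection form a strictly decreasing chain of nonempty flats, so $\tau'\leq d$. Let $\sF_i$ consist of $m_i+d$ hyperplanes and any number of copies of $\R^d$, with all the hyperplanes of all colors in general position. Then the hypothesis of Theorem~\ref{thm:count} holds, and exactly $\prod_i(m_i+d)$ transversals have empty intersection. So Theorem~\ref{thm:count} is asymptotically sharp in this system as all the $m_i$ tend to infinity.

\subsection{Proof of Corollary~\ref{cor:frac}}
The numbers \eqref{eq:orbits}, taken over all $0\leq j_i\leq k_i$, add up to the number of selections. If $\sum_ik_i=d+1$, the only one missing from \eqref{eq:B} is the one with $j_i=k_i$ for all $i$. So at least $\prod_i\binom{m_i+k_i-1}{k_i}$ selections are not intersecting.

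For (i), let $r$ be the depth of the subfamily and put $m=n-r$. Since $\alpha>0$, we have $r\geq d+1$. Therefore
\[
\frac{m^{d+1}}{(d+1)!}\leq\binom{m+d}{d+1}\leq(1-\alpha)\binom{n}{d+1}\leq(1-\alpha)\frac{n^{d+1}}{(d+1)!},
\]
which gives $r\geq\beta n$. For (ii), let $r_i\geq1$ be the depth of $\sF_i$. Then $\prod_i(m_i/n_i)\leq1-\alpha$, so $m_i/n_i\leq1-\beta$ for some $i$.

For optimality, fix $\gamma\in(0,1)$. Let each subfamily have $n$ members, of which $\lfloor\gamma n\rfloor$ are hyperplanes and the rest are copies of $\R^d$, with all hyperplanes in general position. As $n\to\infty$, the fraction of intersecting tuples tends to $1-\gamma^{d+1}$, while the depth is $(1-\gamma)n+O(1)$. \qed

\subsection{Applications}
The following bounds are proved in \cite[Section 3]{PYZ}, building on \cite{Maehara}, \cite{DF} and \cite{AJS} respectively. We have $\tau'\leq N-1$, where
\begin{itemize}
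\item $N=s+2$ for \textbf{spheres} in $\R^s$;
\item $N=\binom{D+s}{s}$ for \textbf{hypersurfaces of degree at most $D$} in $\mathbb{F}^s$, over any field $\mathbb{F}$;
\item $N=2^{t+1}$ for \textbf{Hamming balls of radius $t$} in $\R^s$.
\end{itemize}
So Theorems~\ref{thm:count} and~\ref{thm:main} apply to each of these systems with $d=N-1$. For example, suppose that an $\alpha$-fraction of the transversals of $2^{t+1}$ finite families of Hamming balls of radius $t$ are intersecting. Then some point lies in at least a fraction $1-(1-\alpha)^{2^{-t-1}}$ of the balls of one family. This complements the fractional Helly theorems of Alon, Jin and Sudakov \cite{AJS}, which concern smaller tuples.

\section{Collapsibility and Leray numbers}

In this section we prove Theorem~\ref{thm:leray}. Since $d$-collapsible complexes are $d$-Leray \cite{Wegner}, it also shows that $\tau\leq2$ does not imply $d$-collapsibility for any $d$. The earlier examples in \cite{PYZ} have $\tau\leq2d$ and $\lambda\geq3d$. It was also known that a bound on the Radon number, which is a weaker assumption, does not bound the Leray number \cite{Holmsen}.

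It is convenient to exchange the roles of points and sets. Let $\Sigma$ be a nonempty collection of subsets of a finite set $V$, and let $K(\Sigma)$ be the complex of all subsets of members of $\Sigma$. The sets $F_v=\{\sigma\in\Sigma:v\in\sigma\}$, for $v\in V$, form a system on the ground set $\Sigma$. Its nerve is $K(\Sigma)$ and its comatching number is $\tau(V,\Sigma)$. So we need a collection with $\tau(V,\Sigma)\leq2$ and $\tH_k(K(\Sigma))\neq0$.

\begin{definition}
Let $V^+=\{0,1\}^V$, and let $\Sigma^+$ consist of all the subcubes
\[
Q(\sigma,y)=\{y'\in V^+: y'(v)=y(v)\text{ for all }v\notin\sigma\},\qquad \sigma\in\Sigma,\quad y\in V^+.
\]
\end{definition}

The cubical complex spanned by these subcubes is the real moment-angle complex of $K(\Sigma)$ \cite{BP}, a relative of Danzer's construction $2^K$ \cite{Danzer}. The idea of replacing cubes by simplices and iterating, in order to raise the homological dimension, was used by Osajda \cite{Osajda} to construct hyperbolic Coxeter groups. What we add is the following observation.

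\begin{proposition}\label{prop:tau}
If $\tau(V,\Sigma)\leq2$, then $\tau(V^+,\Sigma^+)\leq2$.
\end{proposition}

\begin{proof}
Suppose that $y_1,y_2,y_3$ and $Q_1,Q_2,Q_3$ form a comatching, and let $\sigma_i\in\Sigma$ be the set of free coordinates of $Q_i$. Let $\{i,j,l\}=\{1,2,3\}$. Since $Q_i$ contains $y_j$ and $y_l$ but not $y_i$, there is a coordinate $v_i\notin\sigma_i$ with
\[
y_i(v_i)\neq y_j(v_i)=y_l(v_i).
\]
The subcube $Q_j$ contains $y_i$ and $y_l$, which differ at $v_i$, so $v_i\in\sigma_j$. In the same way $v_i\in\sigma_l$. Thus $v_1,v_2,v_3$ and $\sigma_1,\sigma_2,\sigma_3$ form a comatching, a contradiction.
\end{proof}

The effect on homology is a standard computation. We use the nerve theorem \cite[Theorem 10.6]{Bjorner}: if a finite polyhedral complex is covered by subcomplexes all of whose nonempty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.

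\begin{proposition}\label{prop:hom}
If $k\geq0$ and $\tH_k(K(\Sigma))\neq0$, then $\tH_{k+1}(K(\Sigma^+))\neq0$.
\end{proposition}

\begin{proof}
Let $Y\subset[0,1]^V$ be the union of the convex hulls of the sets $Q\in\Sigma^+$. The complex $K(\Sigma^+)$ is the union of the simplices on the same sets $Q$. These two covers have the same nerve, and their nonempty intersections are cubes and simplices respectively. Hence $K(\Sigma^+)$ is homotopy equivalent to $Y$.

The cellular chain complex of $[0,1]$ has a basis consisting of $p=[0]$, $q=[1]-[0]$ and the edge $e$, with $\partial e=q$. The chain complex of $[0,1]^V$ is its tensor power. Now $Y$ consists of all faces of the cube whose set of free coordinates belongs to $K(\Sigma)$. So its chain complex has as a basis the words in $\{p,q,e\}^V$ in which the positions of $e$ form a face of $K(\Sigma)$.

The boundary of a word is the alternating sum of the words obtained by changing one $e$ to $q$. This preserves the positions of $p$, so the words without $p$ span a direct summand. That summand is the augmented simplicial chain complex of $K(\Sigma)$, with degrees raised by one. Therefore $\tH_k(K(\Sigma))$ is a direct summand of $H_{k+1}(Y)$.
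\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leray}]
Start with $V_0=\{1,2\}$ and $\Sigma_0=\{\{1\},\{2\}\}$, for which $\tau=2$ and $\tH_0\neq0$. Put $(V_{k+1},\Sigma_{k+1})=(V_k^+,\Sigma_k^+)$. By Propositions~\ref{prop:tau} and~\ref{prop:hom}, we have $\tau(V_k,\Sigma_k)\leq2$ and $\tH_k(K(\Sigma_k))\neq0$ for every $k$. Exchanging points and sets proves the first assertion.

For the second, take the disjoint union of these finite systems and of the system of compact convex sets in $\R^2$. Then $\lambda=\infty$. Also $\tau'=\infty$: for a regular $n$-gon with $n\geq5$, the vertices and the convex hulls of all but one vertex form a comatching, and these hulls all contain the center.

Order the plane lexicographically, order each finite ground set arbitrarily, and concatenate these orders. The result is admissible. An ordered comatching of size $k\geq3$ would lie within a single part, which must be the plane. Let $F_1,\ldots,F_k$ be its sets and $x$ their least common point. The $k+1$ convex sets $F_1,\ldots,F_k$ and $\{y\in\R^2:y\prec x\}$ have no common point, although any $k$ of them do. This contradicts Helly's theorem. So $\tau_\prec\leq2$, and Theorem~\ref{thm:rho} gives $\eta\leq1+\rho\leq3$. Finally $\eta\geq3$, as we see by taking every color class to be the three sides of a triangle.
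\end{proof}

Here $\Sigma_1$ is a four-cycle, and $\Sigma_2$ gives the $4\times4$ torus used in \cite{PYZ}. From then on the number of sets grows as a tower, and we do not know how far this is from the truth.

\begin{question}
How large can the Leray number of a system of $n$ sets with $\tau\leq2$ be?
\end{question}

\end{document}
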